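\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=3cm, right=3cm, bottom=3.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\len}{len}

\title[]{The sharp threshold for hexagonal lattice tilings\\ with unequal areas}
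\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider periodic tilings of the plane with $N$ cells of prescribed areas, of mean one, and minimize the perimeter over all tilings and all lattices. Nobili and Novaga proved that hexagons are optimal if the areas differ from one by less than some $\delta(N)>0$. We show that the largest such $\delta(N)$ is asymptotic to $\sqrt{\log N/(\sqrt3\,\pi N)}$. Below this threshold every minimizer consists of equiangular hexagons. Above it, hexagons can be beaten by a tiling with two dislocations, and we compute the largest possible gain to leading order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The planar case of Kelvin's problem asks for the shortest way of dividing the plane into cells of unit area. Hales \cite{Hales} proved that the regular hexagonal tiling is optimal, with length
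\[
h\coloneqq\sqrt[4]{12}
\]
per cell. Much less is known when the cells have different areas. Several competing patterns then appear, see for instance \cite{FT}, and a basic question is how unequal the cells must be before hexagons stop being optimal.

\medskip

In this work we answer this question for the periodic problem studied by Nobili and Novaga in \cite{NN}. A \emph{volume vector} is a vector $\vec v=(v_1,\dots,v_N)$ with $v_i>0$ and $\sum_iv_i=N$. We set
\begin{equation}\label{eq:problem}
\F(\vec v)\coloneqq\inf_G\inf_D\inf\left\{\frac12\sum_i\Per(E_i)\colon\begin{array}{ll}E_i\subseteq D,&|E_i|=v_i\\ |E_i\cap E_j|=0,&|D\setminus\cup_iE_i|=0\end{array}\right\},
\end{equation}
where $G$ runs over the lattices of $\R^2$ of volume $N$, and $D$ over their fundamental domains. The cells $E_i$ need not be connected. Stretching the hexagons of a row shows that
\begin{equation}\label{eq:competitor}
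\F(\vec v)\le hN\qquad\text{if }\max_i|v_i-1|<\tfrac12,
\end{equation}
see \cite[Section 5.2]{NN}. The stability theorem \cite[Theorem 5.3]{NN} states that the number
\[
\delta_*(N)\coloneqq\sup\Big\{\delta\le\tfrac12\colon\F(\vec v)=hN\text{ for all volume vectors with }\max_i|v_i-1|<\delta\Big\}
\]
is positive. Its proof is by compactness and gives no estimate in terms of $N$. In the other direction, the construction in \cite[Remark 5.7]{NN} gives $\delta_*(N)=O(N^{-1/4})$ along the even squares. The case $N=2$ was later solved by Nobili, Novaga and Paolini \cite{NNP}, whose results give $\delta_*(2)\approx0.37$. We are not aware of any quantitative lower bound for general $N$.

Our main result, Theorem \ref{thm:main}, is the asymptotic formula
\begin{equation}\label{eq:main}
\delta_*(N)=(1+o(1))\sqrt{\frac{\log N}{\sqrt3\,\pi N}}\qquad\text{as }N\to\infty.
\end{equation}
We also show that below the threshold all minimizers consist of convex hexagons with angles of $120^\circ$, and we compute the largest gain over $hN$ that is possible above it.

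The lower bound in \eqref{eq:main} comes from a criterion in which $N$ plays no role. Set
\[
S(\vec v)\coloneqq\sum_i(v_i-1)^2,\qquad\kappa\coloneqq\frac2{\sqrt3\,\pi}.
\]
Theorem \ref{thm:lower} implies that, for every $\varepsilon_0>0$ and every sufficiently small $\delta$, hexagons are optimal as soon as
\[
\max_i|v_i-1|\le\delta\qquad\text{and}\qquad S(\vec v)\le(\kappa-\varepsilon_0)\log(1/\delta).
\]
The construction in Theorem \ref{thm:upper} shows that $\kappa$ cannot be increased.

\medskip

Let us explain where these numbers come from. If each cell could be a regular hexagon, the length would be $h\sum_i\sqrt{v_i}\approx hN-hS(\vec v)/8$. A tiling with the combinatorics of the honeycomb cannot realize any of this gain, because it can be calibrated. One needs dislocations, and on a torus there are at least two of them. If $L$ is the shortest period, the pair costs about $\frac{h\kappa}4\log L$, so a short period is favourable. On the other hand, the squared lengths of the periods of the honeycomb are integer multiples of a fixed number. Hence two honeycombs whose cell areas differ by $O(\delta)$ fit on the same cylinder only if $L\gtrsim\delta^{-1/2}$. The cost is then $\frac{h\kappa}8\log(1/\delta)$, and equating it to $hN\delta^2/8$ gives \eqref{eq:main}.

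\medskip

The proof starts from Hales' hexagonal isoperimetric inequality, and uses his removal of small faces. Quantitative forms of the honeycomb theorem for equal areas were obtained in \cite{CM,CDM}. Lemma \ref{lem:gap} below is a soft statement of the same kind, while Lemma \ref{lem:cell} provides the sharp constants that we need for unequal areas. Calibrations of networks \cite{PP} are also behind the proof in \cite{NN}. The view of non-hexagonal cells as topological charges is familiar in the physics of foams \cite{GJJF}. To bound their energy we use geometric rigidity \cite{FJM} and the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}, which was adapted to edge dislocations in \cite{DGP}. The idea of first counting the charged balls and then deleting the neutral ones is found in Ginster \cite{Gi}. The upper bound is built on the classical elastic field of a wall of edge dislocations \cite{HL}.

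\section{Notation and preliminary definitions}

\subsection{The honeycomb}
We identify $\R^2$ with $\C$. For a map $u$ we write $u_z,u_{\bar z}$ for its complex derivatives, so that $\det\nabla u=|u_z|^2-|u_{\bar z}|^2$. Let $\zeta\coloneqq e^{i\pi/3}$, and let $H$ be the regular hexagon of unit area with vertices $\ell\zeta^k$. The \emph{honeycomb} is the tiling $H+\Lambda$, where $\Lambda\coloneqq i\tau\Z[\zeta]$. The constants satisfy
\[
\ell^2=\frac2{3\sqrt3},\qquad h=3\ell,\qquad\tau^2=3\ell^2=\frac2{\sqrt3},\qquad\kappa=\frac{\tau^2}\pi.
\]
Notice that $|\xi|^2\in\tau^2\Z$ for all $\xi\in\Lambda$. By a \emph{symmetry} of the honeycomb we mean a map $z\mapsto\zeta^jz+\xi$ with $\xi\in\Lambda$.

\begin{definition}
A competitor in \eqref{eq:problem} is \emph{hexagonal} if every $E_i$ is a convex hexagon with all angles equal to $120^\circ$, and a rotation maps $G$ onto a sublattice of $\Lambda$.
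\end{definition}

\subsection{Networks}
Let $G$ be a lattice and $\T\coloneqq\C/G$. A \emph{$G$-network} is a $G$-invariant set $\Gamma\subseteq\C$ whose image in $\T$ is a finite union of piecewise smooth \emph{edges}. These are simple arcs, which meet only at their endpoints and three at a time, or isolated simple closed curves. We require that the components of $\C\setminus\Gamma$, called \emph{faces}, are bounded, and that each edge separates two different faces of $\C\setminus\Gamma$. Faces are counted modulo $G$, and $|\Gamma|$ is the length of $\Gamma$ in $\T$.

The three faces at a vertex are distinct. Hence the boundary of a face $f$ consists of an outer Jordan curve and $\nu_f\ge0$ inner ones, and none of these curves has exactly one vertex. If $k_f$ is the total number of vertices of $f$, Euler's formula on $\T$ gives
\begin{equation}\label{eq:euler}
\sum_f(k_f-6+6\nu_f)=0.
\end{equation}

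By \cite[Theorems 3.3 and 5.2]{NN}, see also \cite[Theorem 2.1]{NNP}, the infimum in \eqref{eq:problem} is attained, and the interfaces of any minimizer form a $G$-network $\Gamma_0$ with $|\Gamma_0|=\F(\vec v)$. Each face lies in one of the sets $E_i+g$, and we give it the \emph{label} $i$.

For an oriented arc $e$, let $\vec e$ be its chord, and let $x_e$ be the signed area enclosed by $e$ and the reversed chord. We set $\hat x_e\coloneqq\max\{-\frac12,\min\{x_e,\frac12\}\}$, and $x_e\coloneqq0$ for an edge without vertices. The edges of a face are oriented so that the face lies on their left. Dido's inequality $|x_e|\le\len(e)^2/2\pi$ gives $|\hat x_e|\le\len(e)/\sqrt{4\pi}$, hence
\begin{equation}\label{eq:dido}
\len(e)+h\hat x_e\ge0.47\len(e).
\end{equation}

\subsection{Two inequalities}
Let $\gamma$ be a closed Lipschitz curve of signed area $A$, divided into arcs $e$ by $k$ marked points, not necessarily distinct. With $\beta\coloneqq0.0505$, set
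\[
\HH(\gamma)\coloneqq\len(\gamma)+h\sum_e\hat x_e+\beta(k-6)-2h\min\{1,A\}.
\]

\begin{theorem}[{\cite[Theorem 4]{Hales}, see also \cite[Theorem A]{CDM}}]\label{thm:hales}
If $k\ge2$ and $A\ge4\pi/(hk)^2$, then $\HH(\gamma)\ge0$. Equality holds only for a regular hexagon of unit area marked at its six vertices.
\end{theorem}

\begin{theorem}[\cite{FJM}]\label{thm:fjm}
Let $U\subseteq\R^2$ be a bounded connected Lipschitz domain. For every $u\in H^1(U;\R^2)$ there is $R\in SO(2)$ such that
\[
\int_U|\nabla u-R|^2\le C_U\int_U\dist^2(\nabla u,SO(2)).
\]
The constant $C_U$ is invariant under similarities.
\end{theorem}
Using a chain of overlapping squares, one sees that $C_U\le C\rho^2$ for a rectangle of aspect ratio $\rho\ge1$.

\section{Local estimates}\label{sec:local}
We fix a small number $\eta>0$. We write $C_0$ for absolute constants. The constants $c,C>0$ may depend on $\eta$ and on the parameters fixed in Section \ref{sec:lower}, but never on $\delta$, $N$, $G$ or $\vec v$. The number $\delta>0$ is assumed small in terms of all these constants.

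\subsection{Good and bad faces}
A marked curve is \emph{$\eta$-regular} if $k=6$, $\len(\gamma)\le2h+\eta$, all $|x_e|\le\eta$, and its marked points and arcs are within Hausdorff distance $\eta$ of the corresponding vertices and sides of a congruent copy of $H$. A face is \emph{good} if $\nu_f=0$ and its boundary is $\eta$-regular. Otherwise it is \emph{bad}.

\begin{lemma}\label{lem:gap}
There are $\sigma\in(0,1)$ and $c>0$, depending on $\eta$, with the following property. If $k\ge2$, $A\ge(1-\sigma)4\pi/(hk)^2$ and $\gamma$ is not $\eta$-regular, then $\HH(\gamma)\ge c(1+k+\len(\gamma))$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $\gamma_j$ for $\sigma=c=1/j$. By \eqref{eq:dido},
\begin{equation}\label{eq:coercive}
\HH(\gamma)\ge0.47\len(\gamma)+\beta(k-6)-2h,
\end{equation}
so their lengths and numbers of marked points are bounded. Up to translations and a subsequence, $k$ is constant and the marked curves converge uniformly to some $\gamma$. Signed areas converge and length is lower semicontinuous. Hence $\gamma$ satisfies the assumptions of Theorem \ref{thm:hales} and $\HH(\gamma)\le0$. It follows that $\gamma$ is a regular hexagon of unit area and that the lengths converge. Thus $\gamma_j$ is $\eta$-regular for large $j$, a contradiction.
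\end{proof}

We call a face \emph{removable} if its outer boundary has length at most $10$ and either has no vertices, or has $k\ge2$ vertices and encloses an area smaller than $(1-\sigma)4\pi/(hk)^2$. A network is \emph{reduced} if it has no removable faces.

Let $\psi\colon[0,\infty)\to\R$ be the continuous function which equals $h(1+A)/2$ on $[1-\delta,1+\delta]$, is linear on $[0,1-\delta]$ with $\psi(0)=0$, and is constant on $[1+\delta,\infty)$. It is concave, nondecreasing and subadditive, and
\begin{equation}\label{eq:psi}
\psi(A)\le(1+\delta)h\min\{1,A\},\qquad h(1+A)-2\psi(A)\ge h\dist(A,[1-\delta,1+\delta]).
\end{equation}
We shall estimate the functional
\[
\Phi(\Gamma)\coloneqq|\Gamma|-\sum_f\psi(|f|).
\]
Choose weights $\theta_e\in\{0,1\}$ on the unoriented edges, with $\theta_e=0$ on all edges of bad faces, and set
\[
\Delta_f\coloneqq\Per(f)+h\sum_{e\subseteq\partial f}\hat x_e\Big(1-\theta_e\Big(\frac{|\vec e\,|}\ell-1\Big)\Big)+\beta(k_f-6+6\nu_f)-2\psi(|f|).
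\]
Each edge appears with both orientations. By \eqref{eq:euler}, for any choice of the weights,
\begin{equation}\label{eq:sum}
2\Phi(\Gamma)=\sum_f\Delta_f.
\end{equation}
Unless otherwise stated, all weights are zero.

Let $f$ be a good face with edges $e_0,\dots,e_5$. Its chords bound a convex hexagon $P_f$. We write $x=(x_{e_k})_k$ and $X_f\coloneqq\sum_kx_{e_k}$, so that $|f|=|P_f|+X_f$. The discrete Fourier expansion of the chords takes the form
\begin{equation}\label{eq:fourier}
\vec e_k=\ell\alpha\zeta^k(1+\xi_k),\qquad\xi_k=\sum_{j=1}^4a_j\zeta^{jk},
\end{equation}
where $\alpha\in\C$ and $a=(a_j)\in\C^4$ satisfy $\big||\alpha|-1\big|+|a|\le C_0\eta$. The coefficient $a_4=a_4(f)$ measures the shear of the face. We set
\[
\omega_f\coloneqq\min\big\{\delta,\big||f|-1\big|\big\},\qquad t_f\coloneqq\big||f|-1\big|-\omega_f,\qquad d_f\coloneqq|a|^2+|x|^2+t_f.
\]
For a bad face we set $\omega_f\coloneqq0$ and $d_f\coloneqq1+k_f+\Per(f)$.

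\begin{lemma}\label{lem:cell}
Let $f$ be a face of a reduced network. Then:
\begin{itemize}
\item[{\rm i)}] $\Delta_f\ge c\,d_f-C_0\omega_f^2$, for any choice of the weights;
\item[{\rm ii)}] if $f$ is good and all its weights are $1$, then $\Delta_f\ge-(1+C_0\eta)\frac h4\omega_f^2$;
\item[{\rm iii)}] if $f$ is good and all its weights are $0$, then $\Delta_f\ge(1-C_0\eta)h|a_4|^2-C_0\delta^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$ be bad, with outer boundary $\gamma$. By \eqref{eq:dido} and \eqref{eq:psi},
\[
\Delta_f\ge\HH(\gamma)-2h\delta+\sum_{\gamma'}\big(0.47\len(\gamma')+\beta(k(\gamma')+6)\big),
\]
where $\gamma'$ runs over the inner boundaries. If $\gamma$ is not $\eta$-regular, then $\HH(\gamma)\ge c(1+k(\gamma)+\len(\gamma))$. This follows from \eqref{eq:coercive} if $\len(\gamma)>10$, and from Lemma \ref{lem:gap} otherwise. If $\gamma$ is $\eta$-regular, then $\HH(\gamma)\ge0$ and there is an inner boundary. In both cases i) follows.

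Let now $f$ be good. From \eqref{eq:fourier} we compute
\begin{align*}
|P_f|&=|\alpha|^2\big(1+\tfrac13|a_1|^2-\tfrac13|a_3|^2-|a_4|^2\big),\\
\textstyle\sum_k(\Im\xi_k)^2&=3|a_1|^2+3|a_2-\bar a_4|^2+6(\Im a_3)^2,\\
\textstyle\sum_k(\Re\xi_k)^2&=3|a_1|^2+3|a_2+\bar a_4|^2+6(\Re a_3)^2.
\end{align*}
Since $\sum_k|\vec e_k|=\ell|\alpha|\big(6+\frac12\sum_k(\Im\xi_k)^2\big)+O(|a|^3)$, we obtain
\[
\sum_k|\vec e_k|=2h\sqrt{|P_f|}+\ell|\alpha|Q+O(|a|^3),
\]
where $Q$ is the positive definite form
\[
Q\coloneqq\tfrac12|a_1|^2+\tfrac32|a_2-\bar a_4|^2+|a_3|^2+3(\Im a_3)^2+3|a_4|^2.
\]
The inequality $|a_2+\bar a_4|^2\le3|a_2-\bar a_4|^2+6|a_4|^2$ gives $\sum_k(\Re\xi_k)^2\le6Q$.

An edge is at least as long as the circular arc with the same chord and signed area. This arc has length $|\vec e\,|+6x_e^2/|\vec e\,|^3+O(x_e^4)$, and $6/\ell^3=\frac{27}2h$. Put $y\coloneqq|f|-1$ and $p\coloneqq|P_f|-1=y-X_f$. Then
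\[
2h\sqrt{|P_f|}=h(1+|f|)-hX_f-\tfrac h4p^2+O(|p|^3),\qquad\frac{|\vec e_k|}\ell-1=\frac p2+\Re\xi_k+O(p^2+|a|^2).
\]
With $X'\coloneqq\sum_k(1-\theta_{e_k})x_{e_k}$ we have $p^2+2p(X_f-X')\le(y-X')^2$. Using also \eqref{eq:psi}, we arrive at
\begin{align*}
\Delta_f\ge{}&\ell Q+\tfrac{27}2h|x|^2+ht_f-\tfrac h4(y-X')^2-h\sum_k\theta_{e_k}x_{e_k}\Re\xi_k\\
&-C_0\eta\big(|a|^2+|x|^2+y^2\big).
\end{align*}
We now use the bounds
\begin{gather*}
h\sum_k|x_{e_k}\Re\xi_k|\le h|x|\sqrt{6Q}\le\tfrac\ell2Q+9h|x|^2,\\
(y-X')^2\le2y^2+12|x|^2,\qquad y^2\le\omega_f^2+C_0\eta t_f.
\end{gather*}
They give i). They also give ii), since in that case $X'=0$. In case iii) the sum over $k$ vanishes, and $\ell Q\ge h|a_4|^2$.
\end{proof}

\subsection{Removal of small faces}
\begin{lemma}\label{lem:reduce}
Let $\vec v$ be a volume vector with $\max_i|v_i-1|\le\delta$, and write $S=S(\vec v)$. Let $G$ be a lattice whose nonzero vectors are longer than $5$. Let $\Gamma_0$ be a $G$-network with $|\Gamma_0|\le hN$, whose faces are labelled by $1,\dots,N$ so that those with label $i$ have total area $v_i$. Then there are a reduced $G$-network $\Gamma$ and $m\ge0$, with $\Gamma=\Gamma_0$ if $m=0$, such that
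\begin{equation}\label{eq:Phi}
\Phi(\Gamma)+cm\le|\Gamma_0|-hN\le0.
\end{equation}
Moreover, if $\Gamma$ has $n$ faces and $K$ of them are bad, then
\begin{equation}\label{eq:count}
\sum_f\omega_f^2\le S+C\delta(m+K),\qquad|n-N|\le C(m+K),\qquad m+\sum_fd_f\le CS.
\end{equation}
\end{lemma}
\begin{proof}
By subadditivity, $\Phi(\Gamma_0)\le|\Gamma_0|-\sum_i\psi(v_i)=|\Gamma_0|-hN$.

Suppose that $f$ is removable, and let $f'$ be the face across its longest outer edge. Since $f$ has diameter at most $5$, the face $f'$ is not a translate of $f$ by an element of $G$. We delete all edges between $f$ and $f'$, together with their translates, and suppress the vertices of degree two. At most one edge is deleted at each vertex, so the result is again a $G$-network. The merged face receives the label of $f'$.

The sum $\sum\psi$ decreases by at most $(1+\delta)h\min\{1,|f|\}$. If the outer boundary of $f$ has $k\ge2$ vertices and encloses the area $A\ge|f|$, the deleted length is at least $2\sqrt{\pi A}/k\ge h|f|/\sqrt{1-\sigma}$. If it has no vertices, the deleted length is at least $2\sqrt{\pi|f|}$, and $|f|<8$. In both cases $\Phi$ decreases by at least $c|f|$. After finitely many steps we reach a reduced network. Then \eqref{eq:Phi} holds, with $m$ the sum of the areas $|f|$ over all steps.

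Let $v_i'$ be the total area of the faces of $\Gamma$ with label $i$, so that $\sum_i|v_i'-v_i|\le2m$. Suppose that the label $i$ has no bad face and that $|v_i'-v_i|\le1/4$. Then it has exactly one face $f$, and $\omega_f^2\le(v_i-1)^2+2\delta|v_i'-v_i|$. There are at most $K+8m$ other labels, and together they have at most $C(m+K)$ faces. This proves the first two estimates in \eqref{eq:count}. Finally, \eqref{eq:sum}, \eqref{eq:Phi} and Lemma \ref{lem:cell} i) give
\[
c\Big(m+\sum_fd_f\Big)\le C_0S+C\delta(m+K).
\]
Since $K\le\sum_fd_f$, the last term can be absorbed.
\end{proof}

\subsection{The developing map}
Let $\Omega\subseteq\T$ be the set of points at distance greater than $2$ from all bad faces. The hexagons $P_f$ cover $\Omega$, and their interiors do not overlap there. Indeed, $\mathbf 1_f-\mathbf 1_{P_f}$ is the sum of the winding numbers of the six loops formed by an edge and its chord, and these cancel along the edges shared by two good faces.

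Divide $P_f$ into six triangles with a common vertex at the barycenter $z_f$ of its vertices. Let $u_f\colon P_f\to H$ be the piecewise affine map that sends $z_f$ to $0$ and $\vec e_k$ to the side $\ell\zeta^k$. After composition with suitable symmetries, these maps fit together along edges and around vertices. They define a multivalued, locally bi-Lipschitz map $u\colon\Omega\to\C$, any two branches of which differ locally by a symmetry of the honeycomb. The function
\[
W\coloneqq\dist^2(\nabla u,SO(2))
\]
is single-valued and small. On $P_f$ it is at most $C_0(|a|^2+(|\alpha|-1)^2)$, so that
\begin{equation}\label{eq:W}
\int_{P_f}W\le C(d_f+\omega_f^2).
\end{equation}
The midpoint of the $k$-th side of $H$ is $-i\tau\zeta^k/2$. Therefore Stokes' formula gives
\begin{equation}\label{eq:means}
\int_{P_f}(u_f)_z=\frac1{2h}\sum_k\zeta^k\,\overline{\vec e_k}=\bar\alpha,\qquad\int_{P_f}(u_f)_{\bar z}=-\alpha a_4,\qquad\int_{P_f}\det\nabla u_f=1.
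\end{equation}

\begin{lemma}\label{lem:calibration}
Let $f$ be a good face with zero weights. For every branch of $u$ on $P_f$ and every $q\in\C\setminus\{0\}$,
\begin{equation}\label{eq:calibration}
\Delta_f\ge h(|q|-1)(|P_f|-1)+\frac h{|q|}(|q|-1)^2-\frac h{|q|}\int_{P_f}\det\nabla(u-qz).
\end{equation}
If equality holds, then $f$ is a hexagon with straight sides and angles of $120^\circ$.
\end{lemma}
\begin{proof}
We may assume that $u=u_f$. By \eqref{eq:psi}, $\Delta_f\ge\Per(f)-h(1+|P_f|)$. By \eqref{eq:means},
\[
\Per(f)\ge\sum_k|\vec e_k|\ge\frac{2h}{|q|}\Re(\bar q\bar\alpha),\qquad\int_{P_f}\det\nabla(u-qz)=1-2\Re(\bar q\bar\alpha)+|q|^2|P_f|.
\]
Together these give \eqref{eq:calibration}. Equality forces each edge to be straight, with $q\vec e_k$ a positive multiple of $\zeta^k$.
\end{proof}

\section{Stability of the honeycomb}\label{sec:lower}
The aim of this section is the following lower bound.

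\begin{theorem}\label{thm:lower}
For all $s,\varepsilon_0>0$ there is $\delta_0>0$ such that the following holds for all $\delta\in(0,\delta_0)$ and all $N\in\N$. Let $\vec v$ be a volume vector with
\[
\max_i|v_i-1|\le\delta,\qquad S(\vec v)\le s\log(1/\delta).
\]
Then either $\F(\vec v)=hN$ and every minimizer is hexagonal, or
\begin{equation}\label{eq:lower}
\F(\vec v)\ge hN+\frac h8\Big((\kappa-\varepsilon_0)\log\frac1\delta-S(\vec v)\Big).
\end{equation}
In particular, by \eqref{eq:competitor}, the first alternative holds if $S(\vec v)<(\kappa-\varepsilon_0)\log(1/\delta)$.
\end{theorem}

\subsection{Setting and auxiliary results}
We use small parameters $\eta,\varepsilon>0$ and a large parameter $M$. They will be chosen at the end, depending only on $s$ and $\varepsilon_0$. We write $\lambda\coloneqq\log(1/\delta)$, and $o(1)$ refers to $\delta\to0$, uniformly in $N$, $G$ and $\vec v$.

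Let $\Gamma_0$ be the network of a minimizer, so that $|\Gamma_0|\le hN$ by \eqref{eq:competitor}. After a rotation, a shortest nonzero vector of $G$ is a real number $L>0$. The height $\Im z$ is then defined on $\T$ modulo $N/L$, and $N/L\ge\sqrt3L/2$. Every horizontal circle meets $\Gamma_0$, so $N/L\le|\Gamma_0|$, that is, $L\ge1/h$.

If $L\le5$, we replace $G$ by $10G$. This multiplies $N$, $S(\vec v)$ and $|\Gamma_0|$ by $100$, and leads to $5<L\le50$. Only Steps 1 and 2 of the proof below will be needed in this case.

Let $\Gamma$ be the reduced network given by Lemma \ref{lem:reduce}. By \eqref{eq:count} and \eqref{eq:W},
\begin{equation}\label{eq:apriori}
m+K+|n-N|+\sum_fd_f+\int_\Omega W\le C\lambda.
\end{equation}
If $K\ge1$, then $1\le\sum_fd_f\le CN\delta^2$, so that
\begin{equation}\label{eq:Nlarge}
N\ge c\delta^{-2}.
\end{equation}
For $U\subseteq\T$ we set $\WW(U)\coloneqq1+\int_{U\cap\Omega}W\le C\lambda$.

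The first lemma says that, in the presence of bad faces, the Jacobian term in \eqref{eq:calibration} has to be large.

\begin{lemma}\label{lem:nogain}
Suppose that $K\ge1$. Divide the faces into inner and outer ones, so that all outer faces are good and at most $\delta^{-2+\varepsilon/2}$ faces are inner. For each outer face choose a branch of $u$ and a number $q_f\in\C$, where $|q_f|=\varrho\in[\frac12,2]$ does not depend on $f$. If $U\subseteq\T$ does not meet $P_f$ for any outer face $f$, then
\[
J\coloneqq\sum_{f\text{ outer}}\int_{P_f}\det\nabla(u-q_fz)\ge c\,\WW(U).
\]
\end{lemma}
\begin{proof}
Let $n_{\rm in}$ and $n_{\rm out}$ be the numbers of inner and outer faces. By \eqref{eq:apriori} and \eqref{eq:Nlarge}, $n_{\rm out}\ge c\delta^{-2}$. Consider
\[
Z\coloneqq\sum_{f\text{ outer}}(|P_f|-1)=N-n-\sum_{f\text{ inner}}(|f|-1)-\sum_{f\text{ outer}}X_f.
\]
The bad faces have total area at most $C\lambda^2$. In the last sum only the edges between an inner and an outer face survive, and there are at most $6n_{\rm in}+C\lambda$ of them. Hence \eqref{eq:apriori} and the Cauchy--Schwarz inequality give
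\[
|Z|\le C\lambda^2+\delta n_{\rm in}+C\sqrt{(n_{\rm in}+\lambda)\lambda}\le C\lambda\delta^{-1+\varepsilon/4},
\]
so that $Z^2/n_{\rm out}=o(1)$. We apply Lemma \ref{lem:cell} i) to the inner faces and Lemma \ref{lem:calibration} to the outer ones. Since $(\varrho-1)Z+n_{\rm out}(\varrho-1)^2/\varrho\ge-Z^2/n_{\rm out}$ and $\delta^2n_{\rm in}=o(1)$, we get
\[
0\ge2\Phi(\Gamma)\ge c\sum_{f\text{ inner}}d_f-\frac h\varrho J-o(1).
\]
Finally, $K\ge1$ and \eqref{eq:W} imply $\sum_{f\text{ inner}}d_f\ge c\,\WW(U)-o(1)$.
\end{proof}

In what follows discs are closed, and $\vartheta B$ is the disc concentric with $B$ whose radius is $\vartheta$ times larger. Two intersecting discs lie in a disc whose radius is the sum of their radii. Repeating this operation, we can \emph{merge} any family of discs of total radius at most $L/4$ into a disjoint family with the same total radius.

Given a disjoint family $\BB_0$ and $\vartheta>1$, we obtain $\BB_{j+1}$ by merging $\{\vartheta B\colon B\in\BB_j\}$. We call this \emph{growth with factor $\vartheta$}. The step $j$ is \emph{clean} if no merging is needed. Each merging lowers the number of discs, so at most $\#\BB_0$ steps are not clean. The \emph{collars} $\vartheta B\setminus B$, for $B\in\BB_j$ and $j$ clean, are pairwise disjoint and do not meet the discs of $\BB_0$.

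\begin{lemma}\label{lem:rigidity}
The following hold.
\begin{itemize}
\item[{\rm i)}] Fix $\vartheta>1$, and let $A=\vartheta B\setminus B\subseteq\Omega$ be an annulus of inner radius at least $\lambda$. Then $\nabla u$ has a single-valued branch on $A$. Its Burgers vector $\bb(B)\coloneqq\oint\d u\in\Lambda$, computed along a concentric circle in $A$, satisfies $|\bb(B)|^2\le C\int_AW$. If $\bb(B)=0$, there are $R\in SO(2)$ and $\tilde u\in H^1(\vartheta B;\C)$ such that $\tilde u=u$ outside $\frac{1+\vartheta}2B$ and
\[
\int_{\vartheta B}|\nabla\tilde u-R|^2\le C\int_AW.
\]
\item[{\rm ii)}] Let $\Sigma\subseteq\Omega$ be a horizontal band of circumference $L$ and height $t\le2L$. If $\int_\Sigma W\le ct^3/L$, then $u(z+L)-u(z)$ is a constant $qL\in\Lambda$ on the lift of $\Sigma$. Whenever this difference is a constant $qL$,
\[
\int_\Sigma|\nabla(u-qz)|^2+Lt(|q|-1)^2\le C(L/t)^2\int_\Sigma W.
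\]
\end{itemize}
\end{lemma}
\begin{proof}
For i), continue $u$ around $A$, and apply Theorem \ref{thm:fjm} on half-annuli, each of which overlaps the previous one in a quarter. Consecutive rotations differ by at most $C(|A|^{-1}\int_AW)^{1/2}=o(1)$. After a full turn $\nabla u$ is multiplied by some $\zeta^j$, and therefore $\zeta^j=1$. We also obtain $\int_A|\nabla u-R|^2\le C\int_AW$ for a single rotation $R$. The bound on $\bb(B)=\oint\d(u-Rz)$ follows by averaging over the circles.

If $\bb(B)=0$, then $u$ is single-valued on $A$. Let $\xi$ be the mean of $u-Rz$ on $A$, and put $\tilde u\coloneqq Rz+\xi+\chi\,(u-Rz-\xi)$, where $\chi$ is a cutoff function that vanishes on $B$ and equals $1$ outside $\frac{1+\vartheta}2B$. The estimate follows from Poincar\'e's inequality.

For ii), apply Theorem \ref{thm:fjm} on a rectangle of sides $2L$ and $t$ that covers $\Sigma$ twice. If $\nabla u(z+L)=\zeta^j\nabla u(z)$, we get $|\zeta^j-1|^2Lt\le C(L/t)^2\int_\Sigma W$. This proves the first claim. The second follows because $q$ is the mean of the horizontal derivative of $u$, so that $|q-R|^2Lt\le\int_\Sigma|\nabla u-R|^2$.
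\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
We show that the chosen minimizer is hexagonal, with length $hN$, if $K=0$, and that \eqref{eq:lower} holds if $K\ge1$.

\medskip
\noindent{\sc Step 1: No bad faces}. If $K=0$, then $u$ lifts to a local homeomorphism of $\C$, and $u(z+g)=\rho_g(u(z))$ for commuting symmetries $\rho_g$, $g\in G$. Suppose that one of them is a nontrivial rotation. Then all of them fix its center $\xi$, so $|u-\xi|$ is periodic and has a maximum. This is impossible for an open map. Hence all $\rho_g$ are translations, and $u-qz-q'\bar z$ is periodic for suitable $q,q'\in\C$. We have $0<|q|\le2$ and $\int_\T\det\nabla(u-qz)=-N|q'|^2$. Summing \eqref{eq:calibration}, we get
\begin{equation}\label{eq:nodefects}
2\Phi(\Gamma)\ge h(|q|-1)(N-n)+\frac{hn}{|q|}(|q|-1)^2+\frac{hN}{|q|}|q'|^2\ge-C\frac{(N-n)^2}N.
\end{equation}
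With \eqref{eq:Phi} and \eqref{eq:count} this gives $cm\le Cm^2/N\le C\delta^2m$, hence $m=0$. Therefore $\Gamma=\Gamma_0$ and $n=N$, so every cell is a single face. Now \eqref{eq:Phi} and \eqref{eq:nodefects} show that $|\Gamma_0|=hN$, $|q|=1$, $q'=0$, and that equality holds in \eqref{eq:calibration} for every face. Since $qg=u(z+g)-u(z)\in\Lambda$ for all $g\in G$, the minimizer is hexagonal. If we had passed to $10G$, the same argument shows that $\rho_g$ is a translation for all $g$ in the original lattice, and by additivity it is the translation by $qg$. So the conclusion holds for the original lattice too.

From now on we assume that $K\ge1$.

\medskip
\noindent{\sc Step 2: The shortest period is long}. We claim that $L>\delta^{-1/2+\varepsilon}$. Suppose not. The heights of the points of $\T\setminus\Omega$ form at most $K$ arcs, of total length at most $C\lambda$. The remaining heights correspond to at most $K$ horizontal bands contained in $\Omega$. Call such a band \emph{long} if its area is at least $\delta^{-2+\varepsilon}$.

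By \eqref{eq:apriori}, a long band contains a band of height $L$ on which $\int W\le C\lambda L^2\delta^{2-\varepsilon}$. By Lemma \ref{lem:rigidity} ii), $u(z+L)-u(z)$ is a constant $qL\in\Lambda$ there, and hence on the whole long band. Moreover $(|q|-1)^2\le C\lambda\delta^{2-\varepsilon}$, so that
\[
\big||qL|^2-L^2\big|\le C\lambda^{1/2}\delta^{3\varepsilon/2}=o(1).
\]
Since $|qL|^2\in\tau^2\Z$, the modulus $|q|$ is the same for all long bands.

For $1\le j\le\lambda+1$, let $U_j$ be the complement in $\T$ of the set of points of long bands whose distance from the boundary of their band exceeds $2jL$. Notice that long bands have height much larger than $\lambda L$. Fix $j\le\lambda$, and call a face outer if it is good and $P_f$ lies in a long band, at distance greater than $(2j+1)L$ from its boundary. There are at most $C\lambda\delta^{-2+\varepsilon}$ inner faces.

On each long band, $w\coloneqq u-qz$ is single-valued. We cut it off near each end, between the distances $2jL$ and $(2j+1)L$, as in the proof of Lemma \ref{lem:rigidity} i). This gives a map $\tilde w$ which equals $w$ on the outer hexagons and is constant on each of the two ends of the band that lie in $U_j$. In particular, $\det\nabla\tilde w$ has zero integral on the band. The part of the band not covered by outer hexagons lies in $U_{j+1}$. Hence Poincar\'e's inequality and Lemma \ref{lem:rigidity} ii) give
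\[
J\le C\int_{U_{j+1}\setminus U_j}|\nabla w|^2\le C\big(\WW(U_{j+1})-\WW(U_j)\big).
\]
By Lemma \ref{lem:nogain}, $\WW(U_{j+1})\ge(1+c)\WW(U_j)$ for all $j\le\lambda$. This contradicts $1\le\WW\le C\lambda$, and proves the claim.

\medskip
\noindent{\sc Step 3: Burgers vectors}. By \eqref{eq:apriori}, $\T\setminus\Omega$ is covered by at most $K$ disjoint discs, with radii at least $\lambda$ and total radius at most $C\lambda^2$. Choose a constant $C_1\ge4$ with $K\le C_1\lambda/4$, and set $\vartheta\coloneqq e^{\varepsilon/C_1}$. We let the discs grow with factor $\vartheta$ for $\lfloor C_1\lambda\rfloor$ steps. The total radius is multiplied by at most $\delta^{-\varepsilon}$, and at least $\lambda$ steps are clean. By \eqref{eq:apriori}, there is a clean step whose collars satisfy $\int W\le C$ in total. Let $\BB$ be the corresponding family. The discs $\vartheta B$, for $B\in\BB$, are disjoint and have total radius at most $\delta^{-2\varepsilon}$.

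We show that $\nabla u$ has a single-valued branch on $\T\setminus\bigcup\BB$. There is a horizontal band of height $L/(4K)$ that avoids $\BB$. By Step 2, Lemma \ref{lem:rigidity} ii) applies to it and gives a period $qL$ with $|q|\ge1/2$. Cut $\T\setminus\bigcup\BB$ along a horizontal circle in this band. By Lemma \ref{lem:rigidity}, $\nabla u$ has a single-valued branch on the resulting perforated cylinder. Its values on the two sides of the cut differ by a factor $\zeta^j$. As $\d u$ is closed and bounded,
\[
|\zeta^j-1|\,|q|L=\Big|\sum_{B\in\BB}\bb(B)\Big|\le C\delta^{-2\varepsilon}.
\]
Hence $\zeta^j=1$ and $\sum_B\bb(B)=0$. We fix this branch from now on.

Call $B\in\BB$ \emph{charged} if $\bb(B)\ne0$. In this case $|\bb(B)|\ge\tau$. By Lemma \ref{lem:rigidity} i) and the choice of $\BB$, there are at most $C$ charged discs. The \emph{charge} of any other disc is defined as the sum of $\bb(B)$ over the discs $B\in\BB$ that it contains.

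\medskip
\noindent{\sc Step 4: The defects are not neutral}. We claim that $\BB$ cannot be covered by disjoint discs of charge zero and total radius at most $2\delta^{-1/2+3\varepsilon}$. Suppose it can. We may assume that each of these discs contains a disc of $\BB$. Let them grow with factor $\vartheta$ for $\lfloor C_1\lambda\rfloor$ steps, and let $U_j$ be the union of the $j$-th family. All discs keep charge zero, and the total radius stays below $2\delta^{-1/2+2\varepsilon}\le L/4$.

Let $j$ be a clean step. We fill each disc $B$ of the $j$-th family by Lemma \ref{lem:rigidity} i). This gives a map $\tilde u$ whose gradient is single-valued and curl-free on all of $\T$, with $\int_\T\dist^2(\nabla\tilde u,SO(2))\le C\lambda$. Let $q$ and $q'$ be the means of $\tilde u_z$ and $\tilde u_{\bar z}$. Then $|q|^2-|q'|^2$ is the mean of $\det\nabla\tilde u$. By \eqref{eq:Nlarge}, it follows that $|q|=1+o(1)$. Moreover
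\[
\int_\T\det\nabla(\tilde u-qz)=-N|q'|^2\le0.
\]
Call a face outer if it is good and $P_f$ avoids all the discs $\frac{1+\vartheta}2B$. There are at most $\delta^{-1}$ inner faces. The part of $\T$ not covered by outer hexagons lies in $U_{j+1}$, and there we use that $-\det\nabla(\tilde u-qz)\le|\tilde u_{\bar z}|^2$. Therefore
\[
J\le\int_{U_{j+1}}|\tilde u_{\bar z}|^2\le C\big(\WW(U_{j+1})-\WW(U_j)\big).
\]
By Lemma \ref{lem:nogain}, $\WW(U_{j+1})\ge(1+c)\WW(U_j)$ for at least $\lambda$ values of $j$. As in Step 2, this is a contradiction.

\medskip
\noindent{\sc Step 5: Charged annuli}. We return to $\BB$, and fill only its uncharged discs by Lemma \ref{lem:rigidity} i). We denote the result again by $\tilde u$. Its gradient is single-valued and curl-free outside the charged discs, and
\[
\tilde W\coloneqq\dist^2(\nabla\tilde u,SO(2))\quad\text{satisfies}\quad\int\tilde W\le C\lambda.
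\]
Call a face \emph{retained} if it is good and $P_f$ avoids the discs $\vartheta B$, for $B\in\BB$. On retained hexagons $\tilde u=u$. These hexagons cover $\T$ up to a set of area at most $C\delta^{-4\varepsilon}$. At most $C\delta^{-4\varepsilon}$ edges separate a retained face from one that is not retained.

Enlarge the charged discs to radius $\delta^{-10\varepsilon}$, merge them, and let them grow with factor $M$ as long as the total radius is at most $\delta^{-1/2+3\varepsilon}$. Since there are at most $C$ charged discs, the number of clean steps is at least
\begin{equation}\label{eq:steps}
\Big(\frac12-13\varepsilon\Big)\frac\lambda{\log M}-C.
\end{equation}
The last family contains a disc of nonzero charge. Otherwise, merging it with the uncharged discs of $\BB$ would contradict Step 4. Hence every family contains such a disc. As the total charge is zero, every family contains at least two of them.

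Let $A=MB\setminus B$ be a collar at a clean step, where $B$ has radius $r$ and charge $\bb\ne0$. Let $\mathcal A$ be the set of retained faces with $z_f\in A$. We claim that
\begin{equation}\label{eq:annulus}
\sum_{f\in\mathcal A}|a_4(f)|^2\ge(1-C_0\eta)\,\frac{\tau^2}4\,\frac{(\log M)^2}{\pi\log M+C_0}-o(1).
\end{equation}

Put the origin at the center of $B$. Theorem \ref{thm:fjm}, applied on overlapping half-annuli, gives a rotation $R$ with $\int_A|\nabla\tilde u-R|^2\le C\lambda$. After rotating the target we may assume that $R=I$. Choose $\mathfrak c\in\C$ with $\mathfrak c\,\bb=i|\bb|$, and set
\[
\chi(z)\coloneqq2\Re(\mathfrak cz)\,F\big(\log(|z|/r)\big).
\]
Here $F$ is smooth, equals $\log M$ on $(-\infty,\frac12]$, vanishes on $[\log M-\frac12,\infty)$, satisfies $F'=-1$ on $[1,\log M-1]$, and $|F'|+|F''|\le C_0$. We compute
\[
\chi_{zz}=\frac{i\Im(\mathfrak cz)F'+\frac12\Re(\mathfrak cz)F''}{z^2},\qquad\int_A|\chi_{zz}|^2\le\pi\log M+C_0.
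\]
Both $Y=\chi_{zz}$ and $Y=\chi_{z\bar z}$ are supported in $A$, and satisfy $|Y|+r|\nabla Y|\le C/r$.

The function $\chi_z$ equals $\mathfrak c\log M$ near the inner circle and vanishes near the outer one. So Stokes' formula gives $\int_A\d\chi_z\wedge\d(\tilde u-z)=-\mathfrak c\,\bb\log M$. Since $\chi_{z\bar z}$ is real, taking real parts after division by $-2i$ yields
\begin{equation}\label{eq:duality}
\Re\int_A\chi_{zz}\tilde u_{\bar z}-\int_A\chi_{z\bar z}\Re(\tilde u_z-1)=\frac{|\bb|}2\log M.
\end{equation}

We pass from integrals to sums. Let $I_1\coloneqq\tilde u_{\bar z}$ and $I_2\coloneqq\det\nabla\tilde u-1$, so that $|I_j|\le C(\tilde W^{1/2}+\tilde W)$. As $r\ge\delta^{-10\varepsilon}$,
\begin{equation}\label{eq:riemann}
\Big|\int_AYI_j-\sum_{f\in\mathcal A}Y(z_f)\int_{P_f}I_j\Big|\le\frac C{r^2}(r\lambda^{1/2}+\lambda)+\frac Cr(\delta^{-2\varepsilon}\lambda^{1/2}+\lambda)=o(1).
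\end{equation}
Next, $2\Re(\tilde u_z-1)=I_2-\det\nabla(\tilde u-z)$, and the last term contributes at most $C\lambda/r$ to \eqref{eq:duality}. By \eqref{eq:means}, $\int_{P_f}I_2=1-|f|+X_f$. We have $\big||f|-1\big|\le\delta+t_f$, and each edge between two retained faces appears in $\sum_fY(z_f)X_f$ with opposite signs. Thus
\[
\Big|\sum_{f\in\mathcal A}Y(z_f)\big(1-|f|+X_f\big)\Big|\le\frac Cr(\delta r^2+\lambda)+\frac C{r^2}\,r\lambda^{1/2}+\frac Cr\delta^{-4\varepsilon}=o(1),
\]
where we used that $r\le\delta^{-1/2}$. So the second integral in \eqref{eq:duality} is $o(1)$.

For the first integral we use \eqref{eq:riemann} and the bounds
\[
\Big|\int_{P_f}u_{\bar z}\Big|\le(1+C_0\eta)|a_4(f)|,\qquad\sum_{f\in\mathcal A}|\chi_{zz}(z_f)|^2\le(1+C_0\eta)\int_A|\chi_{zz}|^2+o(1).
\]
These follow from \eqref{eq:means} and from $|P_f|\ge1-C_0\eta$. The Cauchy--Schwarz inequality and $|\bb|\ge\tau$ now give \eqref{eq:annulus}.

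\medskip
\noindent{\sc Step 6: Conclusion}. Let $\mathcal A_*$ be the union of the disjoint sets $\mathcal A$, taken over two charged collars at each clean step. By \eqref{eq:steps} and \eqref{eq:annulus},
\[
\sum_{f\in\mathcal A_*}|a_4(f)|^2\ge\frac{\tau^2}{4\pi}\Big(1-C_0\eta-C_0\varepsilon-\frac{C_0}{\log M}-o(1)\Big)\lambda.
\]
Give weight $0$ to the edges of bad faces and of faces in $\mathcal A_*$, and weight $1$ to all other edges. At most $\delta^{-1}$ faces have an edge of weight $0$. We apply Lemma \ref{lem:cell} iii) to the faces in $\mathcal A_*$, part i) to the remaining faces with an edge of weight $0$, and part ii) to all others. With \eqref{eq:sum}, \eqref{eq:Phi} and \eqref{eq:count}, we get
\[
2\big(\F(\vec v)-hN\big)\ge2\Phi(\Gamma)\ge(1-C_0\eta)h\sum_{f\in\mathcal A_*}|a_4(f)|^2-(1+C_0\eta)\frac h4S(\vec v)-o(1).
\]
Recall that $\tau^2/\pi=\kappa$ and $S(\vec v)\le s\lambda$. Choosing $\eta,\varepsilon$ small and $M$ large, and then $\delta$ small, we obtain \eqref{eq:lower}.
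\end{proof}

\section{Tilings with two dislocations}
We now show that the bound \eqref{eq:lower} is attained to leading order. In this section all constants are absolute.

\begin{theorem}\label{thm:upper}
There is $C>0$ such that, for all sufficiently small $\delta$ and all integers $N$ with $\delta^{-2}\le N\le\delta^{-9/4}$, there is a volume vector $\vec v$ with $\max_i|v_i-1|<\delta$ and
\[
\F(\vec v)\le hN+\frac h8\Big(\kappa\log\frac1\delta-N\delta^2\Big)+C.
\]
\end{theorem}
\begin{proof}
Let $p$ be the least positive even integer such that $\mu\coloneqq1/(3p^2+1)\le2\delta(1-\delta^{1/2})$, and let $L\coloneqq\sqrt3\,\tau p$. Then
\begin{equation}\label{eq:mu}
\mu=2\delta\big(1-O(\delta^{1/2})\big),\qquad1+\frac{\tau^2}{L^2}=\frac1{1-\mu},\qquad\log L=\frac12\log\frac1\delta+O(1).
\end{equation}
Both $L=i\tau(p-2p\zeta)$ and $L+i\tau=i\tau(p+1-2p\zeta)$ belong to $\Lambda$. The second vector is primitive, because $p$ is even. We first build a tiling of the cylinder $\C/L\Z$ that joins the honeycombs with these two periods. We write $y=\Im z$, and $|z|$ is the distance from the origin in the cylinder.

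\medskip
\noindent{\sc Step 1: The displacement field}. On $(\C/\Z)\setminus\{0\}$ consider the multivalued field
\[
V(z)\coloneqq\frac{i\tau}{2\pi}\Big(\arg\sin(\pi z)-\pi y\,\overline{\cot(\pi z)}\Big)+\frac{i\tau}2z.
\]
Its branches differ by elements of $i\tau\Z$. It is divergence-free, since $V_z=\frac{i\tau}2(\Im\cot(\pi z)+1)$ is purely imaginary. Up to exponentially small terms, $V$ is constant as $y\to+\infty$, and equals $i\tau z$ plus a constant as $y\to-\infty$. Near the origin, in polar coordinates $z=re^{i\phi}$, it differs by a smooth field from
\[
V_0\coloneqq\frac{i\tau}{2\pi}\big(\phi-e^{i\phi}\sin\phi\big),\qquad\nabla V_0=\frac{\tau\sin\phi}{\pi r}\,e_r\otimes e_\phi.
\]
Notice that $\nabla V_0$ has zero trace and determinant, and that $|(V_0)_{\bar z}|=\tau|\sin\phi|/(2\pi r)$.

The three remainders are divergence-free, and those at the two ends have zero flux because they decay. So they have single-valued stream functions. Cutting these off, we modify $V$ so that it remains divergence-free and
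\[
V=V_0\ \text{ for }|z|\le\tfrac14,\qquad V={\rm const}\ \text{ for }y\ge1,\qquad V=i\tau z+{\rm const}\ \text{ for }y\le-1.
\]

On $(\C/L\Z)\setminus\{0\}$ put $u_0(z)\coloneqq z+V(z/L)$. Its branches differ by elements of $\Lambda$, and $\det\nabla u_0=1+L^{-2}(\det\nabla V)(z/L)$. This equals $1$ for $|z|\le L/4$ and for $y\ge L$, and it equals $1+\tau^2/L^2$ for $y\le-L$.

Let $r_0$ be a large constant. For $|z|\ge r_0/4$ the gradient of $u_0$ is close to the identity. Hence the preimage of the honeycomb under $u_0$ divides this region, away from its boundary, into curvilinear hexagons. We keep those contained in $\{|z|>r_0\}$, and call the rest of the cylinder the \emph{core}. The core has bounded diameter and perimeter.

\medskip
\noindent{\sc Step 2: Adjusting the areas}. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$, with values in $[0,1]$. For $b\in[0,1]$ set
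\[
T(z)\coloneqq z\sqrt{1+b\,\chi(|z|/L)/|z|^2},\qquad\det\nabla T=1+\frac{b\,\chi'(|z|/L)}{2L|z|}.
\]
Pulling back by $T$ lowers the area of the core by $\pi b$. We choose $b$ so that the new area is an integer.

Let $j_1\coloneqq\det\nabla(u_0\circ T)$, which equals $1$ near the origin. Let $j_0\coloneqq1+L^{-2}k(y/L)$, where $k$ is a fixed smooth monotone function, equal to $\tau^2$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Then $L^2(j_0-j_1)$ is a function of $z/L$, supported in $|y|\le2L$, whose derivatives in this variable are bounded independently of $L$. Hence $j_0-j_1=\operatorname{div}\big(L^{-1}Y(z/L)\big)$, where the field $Y$ on $\C/\Z$ is bounded in $C^2$, vanishes for $y\ge2$ and is constant for $y\le-2$.

Following Moser \cite{Mo}, let $\Psi$ be the time-one map of the flow of $L^{-1}Y(z/L)/((1-t)j_0+tj_1)$. Then $(j_1\circ\Psi)\det\nabla\Psi=j_0$. Moreover, the $i$-th derivatives of $\Psi-{\rm id}$ are $O(L^{-1-i})$ for $i=0,1,2$, and $\Psi$ is a translation on each of the two ends $|y|\ge3L$.

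Set $u\coloneqq u_0\circ T\circ\Psi$, and pull back the hexagons and the core by $T\circ\Psi$. Since $\det\nabla u=j_0$, every hexagon has area in $[1-\mu,1]$. Since $\Psi$ preserves area near the origin, the core has integer area. In the region $\Sigma\coloneqq\{|z|\ge r_0/3,\ |y|\le6L\}$ we have
\[
|\nabla u-I|\le\frac C{|z|},\qquad|\nabla^2u|+|\nabla u-\nabla u_0|\le\frac C{|z|^2}.
\]
The formula for $|(V_0)_{\bar z}|$ then gives
\begin{equation}\label{eq:shear}
\int_\Sigma|u_{\bar z}|^2\le\frac{\tau^2}{4\pi}\log L+C.
\end{equation}

\medskip
\noindent{\sc Step 3: Relaxing the network}. Mark on each edge the preimage of the midpoint of the corresponding edge of the honeycomb. Move each vertex to the Fermat point of the marked points on its three edges. Then replace each edge by the circular arc that joins the new endpoints and sweeps zero signed area. By this we mean that the old edge, the new arc and the two displacement segments bound zero signed area. For large $r_0$ these are small perturbations. They produce a tiling, and they change neither the area of a hexagon nor that of the core. Nothing moves for $|y|\ge4L$, where the hexagons are regular. Finally, we cut the core into cells of unit area by horizontal lines, adding a bounded length.

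For a relaxed hexagon $f$ set $e(f)\coloneqq\Per(f)+hX_f-h(1+|f|)=\Per(f)-h(1+|P_f|)$. We claim that, if $f$ lies in $\Sigma$ at distance $r$ from the origin, then
\begin{equation}\label{eq:excess}
e(f)\le h\int_f|u_{\bar z}|^2+Cr^{-3}.
\end{equation}

Suppose first that $u$ is affine. Then the construction is symmetric about every marked point. So the new edges are segments with the marked points as midpoints, and they meet at $120^\circ$. Hence $\Per(f)=|\sum_k\zeta^{-k}\vec e_k|$. This sum depends only on the midpoints of the sides, so we may compute it on $u^{-1}(H)$. By \eqref{eq:means}, $\Per(f)=2h|u_z|/\det\nabla u$, while $|f|=1/\det\nabla u$. Therefore
\[
e(f)=h\,\frac{|u_{\bar z}|^2-(|u_z|-1)^2}{\det\nabla u}\le h\int_f|u_{\bar z}|^2.
\]

In general, we compare $u$ with its first order Taylor polynomial at a point of $f$. The vertices and the numbers $x_e$ change by $O(r^{-2})$. Now $e(f)$ is a smooth function of these variables. It is stationary at the regular hexagon of unit area, and $f$ is $O(r^{-1})$-close to such a hexagon. So $e(f)$ changes by $O(r^{-3})$, as does the integral of $|u_{\bar z}|^2$. This proves \eqref{eq:excess}.

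Call $\mathcal T$ the resulting tiling of $\C/L\Z$. By \eqref{eq:shear} and \eqref{eq:excess}, the sum of $e(f)$ over its hexagons that meet $\{|y|\le5L\}$ is at most $\frac{h\tau^2}{4\pi}\log L+C$. Above this region, $\mathcal T$ agrees with a regular tiling $\mathcal T_+$ by hexagons of unit area, with $e(f)=0$. Below it, $\mathcal T$ agrees with a regular tiling $\mathcal T_-$ by hexagons of area $1-\mu$, with $e(f)=-h(1-\sqrt{1-\mu})^2$.

\medskip
\noindent{\sc Step 4: Closing the torus}. The tilings $-\mathcal T_\pm$ are translates of $\mathcal T_\pm$. Choose $z_1,z_2\in\C$ such that
\[
-\mathcal T_++z_1=\mathcal T_+,\qquad\mathcal T_-+z_2=-\mathcal T_-+z_1,\qquad\Im z_1\ge20L,\qquad\Im(z_2-z_1)\ge20L.
\]
We use $\mathcal T$ around the height $0$, then $-\mathcal T+z_1$ around the height $\Im z_1$, then $\mathcal T+z_2$ around the height $\Im z_2$, and so on. Consecutive pieces agree between these heights. The result is periodic with respect to $L\Z+z_2\Z$.

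We can take $L\Im z_1=N/2+O(L)$. We are still free to add to $z_2$ any vector of the lattice $(1+i\tau/L)^{-1}\Lambda$ of $\mathcal T_-$. Since $L$ is primitive in this lattice, adding a vector of least positive height adds exactly one cell per period. As $N\gg L^2$, we can arrange that there are exactly $N$ cells per period. Then $N/2+O(L^2)$ of them are regular hexagons of area $1$, and $N/2+O(L^2)$ are regular hexagons of area $1-\mu$. The total area is $Z=N-N\mu/2+O(1)$.

We sum $e(f)$ over a period. The terms $X_f$ cancel, except along the two cores. Hence the total length is at most
\[
\frac h2(N+Z)+\frac{h\tau^2}{4\pi}\log L-\frac{hN\mu^2}{16}+C.
\]
Finally, we dilate by $\sqrt{N/Z}=1+\mu/4+O(\mu^2)$. All cell areas are now within $\mu/2+O(\mu^2)<\delta$ of $1$, and their sum is $N$. The first term above becomes
\[
\frac{hN}2\Big(\sqrt{N/Z}+\sqrt{Z/N}\Big)=hN+\frac{hN\mu^2}{32}+O(1),
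\]
and the other terms change by $O(1)$. We conclude that
\[
\F(\vec v)\le hN+\frac{h\kappa}4\log L-\frac{hN\mu^2}{32}+C.
\]
The theorem follows from \eqref{eq:mu} and $N\le\delta^{-9/4}$.
\end{proof}

\section{The optimal threshold}
Combining the two bounds, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $t_*\coloneqq(\sqrt3\,\pi)^{-1/2}$. Then
\[
\lim_{N\to\infty}\delta_*(N)\sqrt{\frac N{\log N}}=t_*.
\]
More precisely, fix $t>0$, and let $\mathcal V_N(t)$ be the set of volume vectors with $N$ entries such that $\max_i|v_i-1|\le t\sqrt{\log N/N}$.
\begin{itemize}
\item[{\rm i)}] If $t<t_*$ and $N$ is large, then for every $\vec v\in\mathcal V_N(t)$ we have $\F(\vec v)=hN$, and every minimizer is hexagonal.
\item[{\rm ii)}] For every $t>0$, as $N\to\infty$,
\[
\inf_{\vec v\in\mathcal V_N(t)}\F(\vec v)=hN-\frac h8\max\{t^2-t_*^2,0\}\log N+o(\log N).
\]
\end{itemize}
\end{theorem}
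\begin{proof}
Let $\delta\coloneqq t\sqrt{\log N/N}$. Then $\log(1/\delta)=(\frac12+o(1))\log N$, and $\kappa/2=t_*^2$. Every $\vec v\in\mathcal V_N(t)$ satisfies $S(\vec v)\le N\delta^2=t^2\log N$. Theorem \ref{thm:lower}, with $s=3t^2$ and $\varepsilon_0$ arbitrarily small, gives i) and the lower bound in ii). The upper bound in ii) follows from \eqref{eq:competitor} and Theorem \ref{thm:upper}. The limit is a consequence of i) and ii).
\end{proof}

\begin{remark}
The constant $\kappa$ in Theorem \ref{thm:lower} is optimal. Indeed, Theorem \ref{thm:upper} with $N=\lfloor(\kappa+\varepsilon_0)\delta^{-2}\log(1/\delta)\rfloor$ gives, for small $\delta$, a volume vector with $\max_i|v_i-1|<\delta$, $S(\vec v)\le(\kappa+\varepsilon_0)\log(1/\delta)$ and $\F(\vec v)<hN$.
\end{remark}

\begin{remark}
The energy comparison in \cite[Remark 5.7]{NN} yields $\delta_*(N^2)^2\le C/N$ for even $N$, which is the bound quoted in the Introduction. In the arXiv version of that paper the conclusion is printed without the square on the left-hand side. Theorem \ref{thm:main} shows that the square cannot be omitted.
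\end{remark}

\begin{remark}
As observed in \cite[Remark 5.6]{NN}, whenever the stretched hexagons of \eqref{eq:competitor} are optimal for the Euclidean perimeter, they are also optimal for the anisotropic perimeter whose Wulff shape is a regular hexagon. The lower bound in \eqref{eq:main} therefore holds in that setting as well. We do not claim that it is sharp there.
\end{remark}

\begin{remark}
Our results are asymptotic. We do not compute the number $\delta_0$ in Theorem \ref{thm:lower}, and we do not describe the minimizers above the threshold.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CDM} M. Caroccia, K. DeMason and F. Maggi, \emph{On the emergence of almost-honeycomb structures in low-energy planar clusters}, arXiv:2501.05373.
\bibitem{CM} M. Caroccia and F. Maggi, \emph{A sharp quantitative version of Hales' isoperimetric honeycomb theorem}, J. Math. Pures Appl. 106 (2016), 935--956.
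\bibitem{DGP} L. De Luca, A. Garroni and M. Ponsiglione, \emph{$\Gamma$-convergence analysis of systems of edge dislocations: the self energy regime}, Arch. Ration. Mech. Anal. 206 (2012), 885--910.
\bibitem{FT} M. A. Fortes and P. I. C. Teixeira, \emph{Minimum perimeter partitions of the plane into equal numbers of regions of two different areas}, Eur. Phys. J. E 6 (2001), 133--137.
\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{Gi} J. Ginster, \emph{Plasticity as the $\Gamma$-limit of a two-dimensional dislocation energy: the critical regime without the assumption of well-separateness}, arXiv:1805.12195.
\bibitem{GJJF} F. Graner, Y. Jiang, E. Janiaud and C. Flament, \emph{Equilibrium states and ground state of two-dimensional fluid foams}, Phys. Rev. E 63 (2001), 011402.
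\bibitem{Hales} T. C. Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. 25 (2001), 1--22.
\bibitem{HL} J. P. Hirth and J. Lothe, \emph{Theory of Dislocations}, 2nd ed., Wiley, 1982.
\bibitem{Je} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.
\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.
\bibitem{NN} F. Nobili and M. Novaga, \emph{Lattice tilings with minimal perimeter and unequal volumes}, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 246; arXiv:2406.12461.
\bibitem{NNP} F. Nobili, M. Novaga and E. Paolini, \emph{Periodic double tilings of the plane}, Trans. Amer. Math. Soc. 379 (2026), 4323--4348.
\bibitem{PP} A. Pluda and M. Pozzetta, \emph{Minimizing properties of networks via global and local calibrations}, Bull. Lond. Math. Soc. 55 (2023), 3029--3052.
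\bibitem{Sa} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.
\end{thebibliography}

\end{document}
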